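\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bk}{\Bbbk}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
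\newcommand{\one}{\mathbf 1}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\RG}{\mathbf R\Gamma}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Finite-dimensional $\Z$-graded resolutions]{Finite-dimensional $\Z$-graded resolutions of singular $Q$-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Koszul--Tate resolution of an ideal that is not a local complete intersection has infinitely many generators. We prove that this infinite tower can always be avoided by allowing coordinates of both signs. In characteristic zero, every affine scheme of finite type is resolved by a finite-dimensional polynomial $Q$-manifold with coordinates of degrees $-1$, $0$ and $+1$. More generally, a commutative differential graded algebra has such a model if and only if it is quasi-isomorphic to a finitely generated bounded one. This covers Lie algebroids and singular foliations on arbitrary affine varieties. Neither sign can be dropped.
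\end{abstract}

\maketitle

\section*{Introduction}

Kotov, Laurent-Gengoux and Salnikov \cite{KLS} showed that a positively graded $Q$-variety over a singular space, together with a Koszul--Tate resolution of that space, determines an essentially unique $\Z$-graded $Q$-manifold. As in the BRST method \cite{HT}, a singular object is thereby replaced by a smooth one. The price is the dimension. By a theorem of Avramov and Halperin \cite{AH,Av}, Tate's algorithm \cite{Ta} can stop only for local complete intersections. In all other cases one meets an infinite tower of generators, familiar in physics from pure spinors \cite{BN}. The arborescent resolutions of \cite{HLS} (see also \cite{IMP}) generate this tower from finite data, but the tower remains.

The obstruction of \cite{AH} concerns non-positively graded manifolds. We show that it disappears for $\Z$-graded ones. For every ideal $I$ of a polynomial ring $P$ over a field of characteristic zero, there is a $P$-linear homological vector field $Q$ on an algebra
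\[
P[y_1,\dots,y_a]\otimes\Lambda(\eta_1,\dots,\eta_b)\otimes\Lambda(c_1,\dots,c_q),
\]
with $\deg y=0$, $\deg\eta=-1$ and $\deg c=+1$, whose cohomology is $P/I$, concentrated in degree zero. Thus finitely many variables suffice for any singularity, with no ghosts for ghosts. Our main result, Theorem \ref{thm:main}, does the same in the presence of gauge symmetries: it applies to every finitely generated bounded differential graded algebra.

We know of no earlier result of this kind for arbitrary singularities. Rational singularities can be treated by passing to a resolution of singularities, as in the geometric technique for syzygies \cite{We}, but this does not reach non-normal or non-reduced schemes. Reducible constraints were traded for irreducible ones in \cite{BCS}, under regularity and finite reducibility assumptions. Closest in spirit is the theorem of Kuznetsov and Lunts \cite{KL} that every singularity has a categorical resolution. Their smooth model is a dg category, whereas ours is a graded manifold.

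Section \ref{sec:prel} states the results and fixes the tools. In Section \ref{sec:reduction} we reduce to a complex of vector bundles that is exact off a normal crossing divisor. Section \ref{sec:cutoff} contains the main idea. We run Tate's algorithm with weights that tend to infinity, and impose one equation that makes all generators of large weight invisible to invariant functions. In Section \ref{sec:short} we bring the remaining generators to degrees $-1,0,1$, realize invariants as cohomology, and give examples and non-examples. Appendix \ref{app:lift} adapts the perturbation argument of \cite{KLS} to make the base an affine space.

\section{Notations and preliminaries}\label{sec:prel}

\subsection{Short $Q$-manifolds}

Throughout, $\bk$ is a field of characteristic zero and $P=\bk[x_1,\dots,x_s]$, with $s\ge0$. A \emph{cdga} is a unital $\Z$-graded commutative $P$-algebra with a $P$-linear differential of degree $+1$ satisfying the Leibniz rule. It is \emph{bounded} if it vanishes in all but finitely many degrees. We write $B\simeq B'$ if $B$ and $B'$ are joined by a chain of quasi-isomorphisms of cdgas, and likewise for sheaves. Lower indices denote homological degrees, so that $\cF_j=\cF^{-j}$. The symbol $\Sym$ stands for the graded symmetric algebra.

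\begin{deff}
A \emph{short $Q$-manifold} over $P$ is a cdga $(\cO,Q)$ that is freely generated, as a graded commutative $P$-algebra, by finitely many elements of degrees $-1$, $0$ and $+1$. It is a \emph{short model} of a cdga $B$ if $\cO\simeq B$.
\end{deff}

In the language of \cite{KLS}, this is a $\Z^*$-graded $Q$-manifold over an affine space whose only non-zero bundles are $E_{+1}$ and $E_{-1}$. No completion is needed, because the coordinates of non-zero degree are odd.

\begin{theorem}\label{thm:main}
A cdga has a short model if and only if it is quasi-isomorphic to a finitely generated bounded cdga.
\end{theorem}

The condition is clearly necessary. Taking $B=P/I$ gives the following.

\begin{cor}\label{cor:ideal}
For every ideal $I\subset P$ there is a short $Q$-manifold over $P$ with $H^0(\cO,Q)=P/I$ as a $P$-algebra and $H^j(\cO,Q)=0$ for $j\neq0$.
\end{cor}

\subsection{Tools}

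All schemes are quasi-projective over $\bk$ and come with a morphism to $\Spec P$. We use three classical theorems.

\begin{enumerate}
\item[(H)] \emph{Hironaka} \cite{Hi}. Let $M$ be smooth and irreducible, and let $\mathcal I\subset\cO_M$ be a non-zero ideal sheaf. There is a projective birational morphism $\pi\colon N\to M$, with $N$ smooth, such that $\mathcal I\cO_N=\cO_N(-\sum_i a_iE_i)$, where $a_i\ge1$ and the $E_i$ are distinct prime divisors with simple normal crossings. Moreover $\mathbf R\pi_*\cO_N=\cO_M$.
\item[(J)] \emph{Jouanolou} \cite{Jo}. Every quasi-projective scheme $Z$ carries a torsor $p\colon W\to Z$ under a vector bundle such that $W$ is affine.
\item[(K)] \emph{Kostant} \cite{Ko}. Let $H$ be a split connected reductive group with Borel subalgebra $\mathfrak b=\mathfrak t\oplus\mathfrak n$, and let $V$ be irreducible of highest weight $\lambda$. The $\mathfrak t$-weights of $H^j(\mathfrak n,V)$ are the $w(\lambda+\rho)-\rho$, for $w$ of length $j$ in the Weyl group, each with multiplicity one.
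\end{enumerate}

Let $\cA$ be a bounded quasi-coherent sheaf of cdgas over $\cO_Z$, and choose $p$ as in (J). We define a cdga
\begin{equation}\label{eq:RG}
\RG(Z,\cA)=\Gamma\big(W,\Omega^\bullet_{W/Z}\otimes p^*\cA\big).
\end{equation}
By the polynomial Poincar\'e lemma, $\cA\to p_*(\Omega^\bullet_{W/Z}\otimes p^*\cA)$ is a quasi-isomorphism. Since $p$ and $W$ are affine, \eqref{eq:RG} therefore computes the hypercohomology of $\cA$. Taking fibre products of torsors shows that it is independent of $W$ up to $\simeq$, and that pull-back along a morphism of schemes is represented by a morphism of cdgas.

\begin{rem}[Adjoining generators]\label{rem:cells}
Let $\varphi\colon\cT\to\cR$ be a morphism of sheaves of cdgas over a sheaf of rings, and let $\cT'\subset\cT$ be a subcomplex. Let $V$ be a complex of locally free modules with a chain map
\[
(\alpha,\beta)\colon V\longrightarrow\Cone(\cT'\to\cR)=\cT'[1]\oplus\cR .
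\]
The formulas $dv=d_Vv-\alpha(v)$ and $\varphi(v)=\beta(v)$ make $\cT\otimes\Sym V$ a cdga mapping to $\cR$. The cone of $\cT'\oplus V\to\cR$ is the cone of $(\alpha,\beta)$. This is the basic step of Tate's algorithm.
\end{rem}

\section{Reduction to a normal crossing divisor}\label{sec:reduction}

Let $B$ be a finitely generated bounded cdga. If $B$ is acyclic, then $P\otimes\Lambda(\eta)$ with $Q\eta=1$ is a short model. We assume from now on that it is not.

\begin{prop}\label{prop:snc}
There are a smooth irreducible variety $N$, a simple normal crossing divisor $E=E_1+\dots+E_r$ on $N$, and a sheaf of cdgas $\cG=\cG_0\oplus\dots\oplus\cG_n$ over $\cO_N$ such that:
\begin{enumerate}
\item each $\cG_j$ is a vector bundle, and $\cG_0=\cO_N$;
\item $d\cG_1=\cO_N(-\sum_i a_iE_i)$ with all $a_i\ge1$;
\item $B\simeq\RG(N,\cG)$.
\end{enumerate}
\end{prop}

We first need a lemma, which absorbs the positive degrees and the anchor of $B$ into the cohomology of a scheme. For $B=P/I$ one may simply take $Z=\Spec B$.

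\begin{lemma}\label{lem:linear}
There are a scheme $Z$ and a bounded coherent sheaf of cdgas $\cA$ over $\cO_Z$, concentrated in degrees $\le0$ and with $\cA^0=\cO_Z$, such that $B\simeq\RG(Z,\cA)$.
\end{lemma}

\begin{proof}
The generators of $B$ of non-zero degree are nilpotent. Hence $B^0$ is a finitely generated algebra and $B$ is a finite $B^0$-module. For $w\ge0$ let $\fa_w$ be the ideal generated by $B^{\ge w}$. These are differential ideals with $\fa_0=B$ and $\fa_w\fa_{w'}\subset\fa_{w+w'}$, and $\fa_w/\fa_{w+1}$ lives in degrees $\le w$. Choose $h$ with $\fa_{h+1}=0$.

Introduce variables $t_0,\dots,t_h$ of degree $0$ and $\xi_0,\dots,\xi_h$ of degree $-1$, with $d\xi_i=t_i$. Consider the sub-cdga
\[
C=\bigoplus_{w=0}^{h}\fa_w\otimes\Lambda^w(\xi)\otimes\bk[t]\ \subset\ B\otimes\Lambda(\xi)\otimes\bk[t].
\]
It has a second grading, by the polynomial degree in $(t,\xi)$. Let $C_i$ be the part of $C[t_i^{-1}]$ of polynomial degree zero, and let $O_i\subset C_i$ be the ring of cocycles of degree zero.

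For $b\in B^0$ the element $\tilde b=b-(\xi_i/t_i)\,db$ lies in $O_i$. Multiplication by $\tilde b$ differs from multiplication by $b$ by a term that raises $w$. So $C_i$ is a finite module over the subring of $O_i$ generated by the $t_j/t_i$ and by the $\tilde b$, for $b$ in a finite set of generators of $B^0$. Therefore $O_i$ is finitely generated and $C_i$ is finite over it.

The affine schemes $Z_i=\Spec O_i$ glue to an open subscheme $Z$ of the Proj of the ring of degree zero cocycles of $C$. It is of finite type. The $t_i$ are sections of a line bundle whose non-vanishing loci $Z_i$ are affine and cover $Z$, so $Z$ is quasi-projective. The $C_i$ glue to a coherent sheaf of cdgas $\cB$ over $\cO_Z$.

The \v Cech complex of $\cB$ for the cover $(Z_i)$ is the sum over $w$ of $\fa_w$ tensored with the standard \v Cech complex of $\Lambda^w(\cO(-1)^{h+1})$ on $\mathbb P^h$. The sheaf $\cO(-w)$ has no cohomology for $1\le w\le h$. Hence $B\to\RG(Z,\cB)$ is a quasi-isomorphism.

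Finally, filter $C_i$ by the subcomplexes obtained on replacing each $\fa_w$ by $\fa_{\max(w,k)}$. The $k$-th quotient is the tensor product over $\bk$ of $\fa_k/\fa_{k+1}$ with the truncation $\Lambda^{\le k}$ of an exact Koszul complex. The first factor lives in degrees $\le k$, and the second has cohomology only in degree $-k$. So $\cB$ has no cohomology sheaves in positive degrees, and $\cA=\cB^{<0}\oplus\cO_Z\subset\cB$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:snc}]
Embed $Z$ as a nowhere dense closed subscheme of an open subset $M$ of some $\Spec P\times\mathbb P^k$. Every coherent sheaf on $M$ is a quotient of a vector bundle. Tate's algorithm, started at $\cO_M\to\cA$, therefore gives a quasi-isomorphism of cdgas $\cF'\to\cA$ in which $\cF'_0=\cO_M$ and every $\cF'_j$ is a vector bundle.

Choose $n$ larger than the sum of $\dim M$ and the top homological degree of $\cA$. Divide $\cF'$ by the acyclic ideal $\cF'_{>n}\oplus d\cF'_{n+1}$. The quotient $\cF$ still maps quasi-isomorphically to $\cA$, and $\cF_n$ is locally free because $M$ is regular.

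Apply (H) to $\mathcal I=d\cF_1$, which is non-zero since it contains the ideal of $Z$, and put $\cG=\pi^*\cF$. Then (1) and (2) hold. The projection formula gives $\RG(N,\cG)\simeq\RG(M,\cF)\simeq B$.
\end{proof}

\section{Cutting off the Koszul--Tate tower}\label{sec:cutoff}

We keep the data of Proposition \ref{prop:snc}. Since $B$ is not acyclic, $r\ge1$. Fix the integers
\[
\nu=\dim N+r,\qquad \ell=n+2\nu+1,\qquad K=\ell\max_i a_i,\qquad m=(n+1)K .
\]

\subsection{Weights along the divisor}

For $v\in\Z^r$ consider the ideal sheaf
\[
\cS\wt v=\cO_N\Big(-\sum_i\big\lceil\max(v_i,0)/\ell\big\rceil E_i\Big),
\]
and form the extended Rees algebra $\cS=\bigoplus_v\cS\wt v$. (For the use of such algebras in resolution of singularities, see \cite{Wl}.) We call $v$ the \emph{weight}, and write $\cM\wt v$ for the part of weight $v$ of a graded $\cS$-module $\cM$. Let $e_1,\dots,e_r$ be the standard basis of $\Z^r$ and $\one=\sum e_i$. An integer $a$, used as a weight, stands for $a\one$.

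Let $u_i$ be the function $1$ placed in weight $-e_i$, and put $U=u_1\cdots u_r$. If $g_i$ is a local equation of $E_i$, then locally
\[
\cS=\cO_N[u_1,g'_1,\dots,u_r,g'_r]\big/\big(u_i^{\ell}g'_i-g_i\big)_{i=1,\dots,r}.
\]
At each point, those $g_i$ that vanish are part of a system of \'etale coordinates. Hence $S=\Spec_N\cS$ is a smooth irreducible variety of dimension $\nu$. The weights define an action of the torus $T=\mathbb G_m^r$ on $S$.

\begin{deff}
A graded $\cS$-module $\cM$ has \emph{order at least $w$} if, for every $i$, the map $u_i\colon\cM\wt{v+e_i}\to\cM\wt v$ is bijective whenever $v_i<w$.
\end{deff}

For example, the free module on a generator of weight $v\ge w\one$ has order at least $w$. We use four elementary properties.

\begin{enumerate}
\item[(O1)] Modules of order at least $w$ are closed under kernels, cokernels, extensions and direct sums.
\item[(O2)] Such a module is generated by its parts of weights $v\ge w\one$.
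\item[(O3)] For such a module, $U^a\colon\cM\wt a\to\cM\wt0$ is bijective if $0\le a\le w$.
\item[(O4)] If $\cM$ and $\cM'$ are flat, of orders at least $w$ and $w'$, then $\cM\otimes_\cS\cM'$ has order at least $w+w'$.
\end{enumerate}
For (O4), note that $u_i$ is injective on a flat module. The condition then says that $\cM/u_i\cM$ has only weights with $v_i\ge w$.

We can now state the goal of this section. Differentials and morphisms are understood to be $\cS$-linear and to preserve weights.

\begin{prop}\label{prop:cutoff}
There is a graded sheaf of cdgas $\cC=\Sym_\cS(V)$ such that:
\begin{enumerate}
\item $V=\bigoplus_{q\ge1}V_q$ is a finite sum, where $V_q$ is a locally free graded $\cS$-module of finite rank, of homological degree $q$ and of order at least $q$;
\item the cdga $\cH=\cC\wt0/U^m\cC\wt m$ over $\cO_N$ is bounded, and $\cH\simeq\cG$.
\end{enumerate}
\end{prop}

The proof needs three lemmas. The first extends the weights from $\cO_N$ to $\cG$, by a variant of the d\'ecalage construction of \cite[\S8]{BO}. Put
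\[
\cR_j\wt v=\big\{f\in\cS\wt{v-jK\one}\,\cG_j\ :\ df\in\cS\wt{v-(j-1)K\one}\,\cG_{j-1}\big\},
\]
and let $\cR$ be the direct sum over all $j$ and $v$. The elements $u_i$ act by inclusions.

\begin{lemma}\label{lem:rees}
The sheaf $\cR$ is a coherent graded cdga over $\cS$, with $\cR_0=\cS$ and $\cR\wt0=\cG$. For $j\ge1$ the module $\cR_j$ has order at least $\ell$. The complex $\cR\wt m$ is acyclic.
\end{lemma}

\begin{proof}
Stability under $d$ is clear. Stability under products follows from $\cS\wt v\cS\wt{v'}\subset\cS\wt{v+v'}$ and the Leibniz rule. Each $\cR_j$ is a submodule of a shift of $\cS\otimes\cG_j$, hence coherent. The descriptions of $\cR_0$ and $\cR\wt0$ are immediate.

For $j\ge1$ we claim that $\cR_j\wt v$ depends only on the componentwise maximum $\max(v,\ell\one)$. Since $K\ge\ell$, this is clear except for the condition $df\in\cS\wt v$ when $j=1$. In that case $df$ always lies in $\cO_N(-E)=\cS\wt\ell$, and $\cS\wt v\cap\cS\wt\ell=\cS\wt{\max(v,\ell\one)}$. This proves the statement on the order.

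Let $g$ be a local equation of $(K/\ell)E$. Then $g\in d\cG_1$, so $g$ annihilates the homology of $\cG$. We have
\[
\cR_j\wt m=\{f\in g^{n+1-j}\cG_j : df\in g^{n+2-j}\cG_{j-1}\}.
\]
If $f=g^{n+1-j}f_0$ is a cycle, then so is $f_0$. Locally $gf_0=df_1$, and $f$ is the boundary of $g^{n-j}f_1\in\cR_{j+1}\wt m$.
\end{proof}

\subsection{The weighted Tate algorithm}

The next lemma is where the smoothness of $S$, and hence the normal crossing condition, is used.

\begin{lemma}\label{lem:resolve}
Let $\cK$ be a bounded complex of coherent graded $\cS$-modules in homological degrees $\le b$. Assume that its homology has order at least $w$ and vanishes in degrees $\le0$. Then there is a quasi-isomorphism $V\to\cK$, where $V$ is a complex of locally free graded modules of finite rank and order at least $w$, in homological degrees $1,\dots,b+\nu$.
\end{lemma}

\begin{proof}
Suppose that $V_1,\dots,V_{j-1}$ have been constructed and that the cone is exact in degrees $<j$. By (O1), its homology in degree $j$ has order at least $w$. By (O2), this homology is generated by the cycles in finitely many weights $v\ge w\one$. Cover the cycles of each of these weights by a vector bundle $\mathcal L_v$ on $N$. Let $V_j$ be the sum of the modules $\cS\otimes\mathcal L_v$, with $\mathcal L_v$ placed in weight $v$. This kills the homology in degree $j$.

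In the resulting resolution, replace $V_{b+\nu}$ by $V_{b+\nu}/dV_{b+\nu+1}$ and discard the higher terms. The map to $\cK$ factors through this truncation because $\cK_{b+\nu}=0$. The new last term has order at least $w$ by (O1). It is a $\nu$-th syzygy of $V_b/dV_{b+1}$, so it is locally free, $S$ being regular of dimension $\nu$.
\end{proof}

\begin{lemma}\label{lem:tower}
There is an increasing sequence of graded cdgas
\[
\cT^i=\Sym_\cS(V^1\oplus\dots\oplus V^i),\qquad i\ge0,
\]
with compatible morphisms to $\cR$, such that:
\begin{enumerate}
\item $V^a$ is locally free of finite rank and order at least $a\ell$, and lies in homological degrees $1,\dots,a\ell-\nu-1$;
\item if $V^a$ is given \emph{level} $a$, the span $\cT^i_{\le b}$ of the monomials of level at most $b$ is a subcomplex, for every $b$;
\item for $i\ge1$, the map $\cT^i_{\le i}\to\cR$ is a quasi-isomorphism.
\end{enumerate}
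\end{lemma}

\begin{proof}
Start with $\cT^0=\cS$. Given $\cT^i$, put $\cK=\Cone(\cT^i_{\le i+1}\to\cR)$.

If $i=0$, then $\cK$ is quasi-isomorphic to $\cR/\cS$, whose terms have order at least $\ell$. If $i\ge1$, then by (3) it is quasi-isomorphic to $(\cT^i_{\le i+1}/\cT^i_{\le i})[1]$. This complex is spanned by the monomials of level exactly $i+1$, so its terms have order at least $(i+1)\ell$ by (O4). In both cases the homology of $\cK$ has order at least $(i+1)\ell$ and vanishes in degrees $\le0$.

Every monomial in $\cT^i_{\le i+1}$ has homological degree at most $(i+1)\ell-2\nu-2$. For a product of two or more generators this follows from (1). For the unit, or a single generator of level at most $i$, it follows from $\ell\ge2\nu+2$. Since $n=\ell-2\nu-1$, the complex $\cK$ lies in degrees $\le(i+1)\ell-2\nu-1$.

Lemma \ref{lem:resolve} now gives a quasi-isomorphism $V^{i+1}\to\cK$ with $V^{i+1}$ as in (1). Adjoin $V^{i+1}$ by Remark \ref{rem:cells}. Property (2) is preserved. The cone of $\cT^{i+1}_{\le i+1}=\cT^i_{\le i+1}\oplus V^{i+1}\to\cR$ is acyclic, which is (3).
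\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cutoff}]
Take $\cC=\cT^m$. Property (1) follows from Lemma \ref{lem:tower}(1). The span of the monomials of level greater than $m$ has order at least $m$. By (O3) it contributes nothing to $\cH$, so
\[
\cH=\cC_{\le m}\wt0\big/U^m\cC_{\le m}\wt m .
\]
In particular $\cH$ is bounded. Multiplication by $U^m$ is injective on $\cC_{\le m}$ and on $\cR$, and $\cC_{\le m}\to\cR$ is a quasi-isomorphism in each weight. By the five lemma, the morphism of cdgas
\[
\cH\longrightarrow\cR\wt0/U^m\cR\wt m=\cG/\cR\wt m
\]
is a quasi-isomorphism. So is $\cG\to\cG/\cR\wt m$, by Lemma \ref{lem:rees}.
\end{proof}

\begin{rem}
The truncated algebra $\cC$ is not a resolution of $\cR$, and in general it has infinitely many unwanted homology groups. All of them have order at least $m$. They are removed by imposing the single equation $U^m=0$ and passing to $T$-invariants.
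\end{rem}

\section{Short models}\label{sec:short}

\subsection{Trading degrees for weights}

The algebra $\cC$ has finitely many generators, but their degrees may be very negative. We correct this by a shift of grading, in the spirit of \cite[Appendix A]{AG}.

\begin{prop}\label{prop:shear}
There are a split connected reductive group $L$, acting on $S$ through a morphism $L\to T$, and an $L$-equivariant sheaf of cdgas $\cD$ over $\cS$ such that:
\begin{enumerate}
\item $\cD$ is the graded symmetric algebra of an equivariant vector bundle on $S$ concentrated in degrees $-1,0,+1$;
\item $\cD^L\simeq\cG$ as cdgas over $\cO_N$.
\end{enumerate}
\end{prop}

\begin{proof}
Give $V_q$ the \emph{height} $\lfloor q/2\rfloor$, and let $\cC^{(j)}$ be the span of the monomials of height $j$. By (O4), $\cC^{(j)}$ has order at least $j$. A monomial of homological degree $q-1$ has height at most $\lfloor(q-1)/2\rfloor$, so $d$ does not increase the height. Let $\theta$ be a closed variable of degree $+2$. Then
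\[
\cC'=\bigoplus_{a\ge j}\theta^a\cC^{(j)}\subset\cC[\theta]
\]
is a sub-cdga. It is freely generated over $\cS[\theta]$ by the modules $\theta^{\lfloor q/2\rfloor}V_q$, which have degrees $0$ and $-1$.

Let $Y$ be a vector space of dimension $m-1$. Let $\Lambda_\pm$ be the exterior algebra on $Y\oplus Y^*$ placed in degree $\pm1$, with zero differential. Denote the canonical element of $Y\otimes Y^*$ by $\theta$ in $\Lambda_+$ and by $z$ in $\Lambda_-$. The space $\Lambda^aY\otimes\Lambda^bY^*$ contains one invariant line if $a=b<m$, and no invariants otherwise. Hence
\[
\Lambda_+^{\GL(Y)}=\bk[\theta]/(\theta^m),\qquad \Lambda_-^{\GL(Y)}=\bk[z]/(z^m).
\]
With one more variable $\eta$, of degree $-1$, define
\[
\cD=(\cC'\otimes_{\bk[\theta]}\Lambda_+)\otimes\Lambda_-\otimes\Lambda(\eta),\qquad d\eta=\theta z-U .
\]

Let $L=T\times\mathbb G_m\times\GL(Y)\times\GL(Y)$ act as follows. The torus $T$ acts on $\cC$ as before, and with weight $-\one$ on $\eta$ and on $Y\subset\Lambda_-$. The group $\mathbb G_m$ acts with weight $a$ on $\theta^a\cC^{(j)}$, and with weight $\pm1$ on $Y\subset\Lambda_\pm$. These two groups fix the remaining generators. The two copies of $\GL(Y)$ act on $\Lambda_+$ and on $\Lambda_-$. The differential is equivariant, and (1) holds.

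Put $t=\theta z$. The invariants of $\mathbb G_m\times\GL(Y)\times\GL(Y)$ in $\cD$ form the algebra $\cP\oplus\eta\cP$, where
\[
\cP=\bigoplus_{0\le j\le a<m}t^a\cC^{(j)},\qquad t^m=0 .
\]
Multiplication by $t-U$ is injective on $\cP$, as one sees from the lowest power of $t$. Therefore $\cD^L$ maps quasi-isomorphically onto $\cP\wt0/(t-U)\cP\wt1$. Setting $t=U$ gives a morphism of cdgas from this quotient to $\cH$. We show that it is bijective, one height $j$ at a time.

Write $\cM=\cC^{(j)}$, and suppose first that $j<m$. The height $j$ part of the quotient is the cokernel of
\[
\bigoplus_{j\le a<m}t^a\cM\wt{a+1}\longrightarrow\bigoplus_{j\le a<m}t^a\cM\wt a,\qquad t^af\longmapsto t^{a+1}f-t^aUf .
\]
The relations with $a<m-1$ eliminate all summands but the first. The relation with $a=m-1$ then leaves $\cM\wt j/U^{m-j}\cM\wt m$. By (O3), multiplication by $U^j$ identifies this with $\cM\wt0/U^m\cM\wt m$, the height $j$ part of $\cH$. If $j\ge m$, both sides vanish, again by (O3). Hence $\cD^L\simeq\cH\simeq\cG$.
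\end{proof}

\subsection{Invariants as cohomology}

It remains to replace the passage to invariants by ghosts. The usual BRST complex of a reductive group would add the cohomology of its Lie algebra. We avoid this by using a Borel subalgebra and some extra coordinates of degree zero.

\begin{lemma}\label{lem:ghosts}
Let a split connected reductive group $H$ act rationally on a bounded cdga $A$, fixing $P$. Let a Borel subalgebra $\mathfrak b=\mathfrak t\oplus\mathfrak n$ act on the polynomial functions $\bk[\mathfrak t]$ by translations, through $\mathfrak b/\mathfrak n=\mathfrak t$. Then the inclusion of $A^H$ in the Chevalley--Eilenberg cdga
\[
C^\bullet\big(\mathfrak b,A\otimes\bk[\mathfrak t]\big)=A\otimes\bk[\mathfrak t]\otimes\Lambda(\mathfrak b^*)
\]
is a quasi-isomorphism.
\end{lemma}

\begin{proof}
By boundedness and complete reducibility, we may replace $A$ by an irreducible representation $V$ of highest weight $\lambda$. Let $\tau_a$ be linear coordinates on $\mathfrak t$. For a weight $\mu$, the cohomology $H^\bullet(\mathfrak t,\bk_\mu\otimes\bk[\mathfrak t])$ is the Koszul cohomology of the commuting operators $\partial/\partial\tau_a+\mu_a$ on polynomials. If $\mu\ne0$, one of them is invertible and the cohomology vanishes. If $\mu=0$, it is $\bk$ in degree zero.

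The Hochschild--Serre spectral sequence thus identifies $H^\bullet(\mathfrak b,V\otimes\bk[\mathfrak t])$ with the weight zero part of $H^\bullet(\mathfrak n,V)$. The equation $w(\lambda+\rho)=\rho$ forces $w=1$ and $\lambda=0$. By (K), this weight zero part is $V^H$, in degree zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B$ be finitely generated, bounded and not acyclic. Propositions \ref{prop:snc} and \ref{prop:shear} give
\[
B\simeq\RG(N,\cD^L)=\RG(N,\cD)^L .
\]
Choose $W\to N$ as in (J), a torsor under a vector bundle $\mathcal V$. Let $S'\to S$ be the fibre product of the frame bundles of the following $L$-equivariant bundles: the three homogeneous components of the generators of $\cD$, the tangent bundle of $S$, and the pull-back of $\mathcal V$. It is a principal bundle for a product $G$ of general linear groups, and $H=L\times G$ acts on it.

The variety $W'=W\times_NS'$ is smooth and irreducible. It is affine because $S'\to N$ is an affine morphism. Its tangent bundle is an iterated extension of trivial bundles, hence trivial. Pull $\cD$ back from $S$ to $W'$ and put
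\[
A=\Gamma\big(W',\Omega^\bullet_{W'/S'}\otimes\cD\big).
\]
This is an $H$-equivariant cdga, freely generated over $\cO(W')$ by finitely many elements of degrees $-1,0,+1$. By \eqref{eq:RG} we have $A^G=\RG(N,\cD)$, so $A^H\simeq B$.

By Lemma \ref{lem:ghosts}, $B\simeq A\otimes\bk[\mathfrak t]\otimes\Lambda(\mathfrak b^*)$. The latter cdga is again freely generated over $\cO(W')$ by finitely many elements of degrees $-1,0,+1$. It has a short model by Proposition \ref{prop:lift}.
\end{proof}

\subsection{Examples and non-examples}

\begin{example}\label{ex:fat}
Let $B=\bk[v_1,\dots,v_k]/(v_1,\dots,v_k)^2$ with $k\ge2$, and take $P=\bk$. The number of generators of the minimal Koszul--Tate resolution grows exponentially with the degree. Consider instead coordinates $\tau$ of degree $0$, $\eta$ of degree $-1$, and $c,c_1,\dots,c_k$ of degree $+1$, with
\[
Q=c\Big(\frac{\partial}{\partial\tau}+\sum_{i=1}^k c_i\frac{\partial}{\partial c_i}-\eta\frac{\partial}{\partial\eta}\Big).
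\]
As in Lemma \ref{lem:ghosts}, the cohomology is the weight zero part of $\Lambda(\eta,c_1,\dots,c_k)$, where $\eta$ has weight $-1$ and each $c_i$ has weight $1$. It is spanned by $1$ and the $\eta c_i$, so it equals $B$.
\end{example}

\begin{example}
Let $R$ be any finitely generated $\bk$-algebra, and let $\mathcal L$ be a Lie--Rinehart algebra that is finitely generated as an $R$-module. The cochain algebra $\mathrm{Hom}_R(\Lambda^\bullet\mathcal L,R)$ is bounded and finite over $R$, so it has a short model over $\bk$. This applies to Lie algebroids and singular foliations on singular affine varieties. It also applies to $\mathcal L=I/I^2$, for an arbitrary coisotropic ideal $I$ of a polynomial Poisson algebra. In that case $H^0$ of the short model is the reduced algebra of observables. No regularity of the constraints is needed.
\end{example}

\begin{example}
The algebra of polynomial forms on a finite simplicial complex is finitely generated and bounded. So the rational cochain algebra of every finite complex has a short model, although its minimal Sullivan model usually has infinitely many generators. This may be compared with the Kan--Thurston theorem \cite{KT}, by which every connected space has the homology of a group.
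\end{example}

\begin{example}
For $\bk=\mathbb R$, the ring $C^\infty(\mathbb R^s)$ is flat over $P$ by \cite[Chapter VI]{Ma}. Tensoring Corollary \ref{cor:ideal} with it gives a finite-dimensional resolution of $C^\infty(\mathbb R^s)/I\,C^\infty(\mathbb R^s)$. Its functions are smooth in $x$ and polynomial in the auxiliary coordinates.
\end{example}

\begin{example}
The range of degrees is optimal. Suppose that a polynomial $Q$-manifold with finitely many coordinates, of arbitrary degrees, has cohomology $B$ concentrated in degree zero. If no coordinate has positive degree, it is a finite Koszul--Tate resolution, and $B$ is a local complete intersection \cite{AH,Av}. If no coordinate has negative degree, $B$ is a subring of a polynomial ring, hence a domain. The algebra of Example \ref{ex:fat} therefore requires both signs.
\end{example}

\section*{Conclusion / perspectives}

The infinite tower of a Koszul--Tate resolution is forced by the restriction to non-positive degrees. Once both signs are allowed, every finitely generated bounded differential graded algebra, however singular, is quasi-isomorphic to the algebra of functions of a finite-dimensional $Q$-manifold with one generation of ghosts and one of antighosts.

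The theorem has limits. It preserves the algebra of functions up to quasi-isomorphism, but not the zero locus or the tangent complex. The tangent complex could not be preserved, by \cite{AH}. Polynomial dependence on the auxiliary coordinates is used in Lemma \ref{lem:ghosts}. The dimension obtained depends on a resolution of singularities and is very large.

Two questions remain open. We do not know whether the negative part of a short model in Corollary \ref{cor:ideal} can always be chosen of Koszul--Tate type, which would place it in the class studied in \cite{KLS}. Nor do we know whether there is a version compatible with an odd symplectic form, as the Batalin--Vilkovisky formalism would require.

\appendix

\section{Lifting a $Q$-structure to an affine space}\label{app:lift}

The following argument is the homological perturbation used in \cite[Section 3]{KLS} and \cite{HT}. We include it because our algebras have generators of both signs.

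\begin{prop}\label{prop:lift}
Let $W$ be a smooth irreducible affine variety with trivial tangent bundle and with a morphism to $\Spec P$. Let $F$ be a finite-dimensional graded vector space in degrees $-1,0,+1$. Then $A=\cO(W)\otimes\Sym F$, with any $P$-linear differential $Q_0$, has a short model.
\end{prop}

\begin{proof}
Write $\cO(W)=P[y]/J$. The conormal module $J/J^2$ is stably free, and becomes free after adding more variables $y$. Choose $f_1,\dots,f_p\in J$ lifting a basis. By Nakayama's lemma there is $h\in1+J$ with $hJ\subset(f_1,\dots,f_p)$. Then
\[
\cO(W)=P[y,y_0]/(f_1,\dots,f_p,\,y_0h-1).
\]
The number of equations equals the codimension, so their Koszul complex $(\mathsf K,\delta)$ resolves $\cO(W)$.

Put $\tilde A=\mathsf K\otimes\Sym F$, with $\delta F=0$. Call \emph{Koszul degree} the number of odd variables of $\mathsf K$ in a monomial. Since $\tilde A$ is free, the map
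\[
\Der_P(\tilde A,\tilde A)\longrightarrow\Der_P(\tilde A,A)
\]
is a quasi-isomorphism for the differentials induced by $\delta$. The target lies in Koszul degrees $0$ and $-1$, and its cycles of Koszul degree $0$ are the $P$-linear derivations of $A$. So the homology of $(\Der_P(\tilde A,\tilde A),[\delta,\cdot\,])$ vanishes in positive Koszul degrees, and equals $\Der_P(A,A)$ in Koszul degree zero.

Lift $Q_0$ to a derivation $q_0$ of Koszul degree zero with $[\delta,q_0]=0$. We then solve successively
\[
[\delta,q_{i+1}]=-\tfrac12\sum_{a+b=i}[q_a,q_b],\qquad i\ge0,
\]
with $q_{i+1}$ of total degree $+1$ and Koszul degree $i+1$. The right-hand side is a cycle by the Jacobi identity. It is a boundary for $i=0$ because $Q_0^2=0$, and for $i>0$ because the homology vanishes. The process stops, since the Koszul degree is bounded. Thus $Q=\delta+\sum_iq_i$ makes $\tilde A$ a short $Q$-manifold, and the projection $(\tilde A,Q)\to(A,Q_0)$ is a morphism of cdgas.

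Filter both sides by the total degree in the variables of $F$. This filtration is finite. The derivation $\delta$ preserves that degree, while $Q_0$ and the $q_i$ raise it. On the associated graded complexes the projection is $(\tilde A,\delta)\to(A,0)$, which is a quasi-isomorphism. Hence $(\tilde A,Q)\simeq(A,Q_0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} D. Arinkin and D. Gaitsgory, \emph{Singular support of coherent sheaves and the geometric Langlands conjecture}, Selecta Math. 21 (2015), 1--199.

\bibitem{Av} L. L. Avramov, \emph{Locally complete intersection homomorphisms and a conjecture of Quillen on the vanishing of cotangent homology}, Ann. of Math. 150 (1999), 455--487.

\bibitem{AH} L. L. Avramov and S. Halperin, \emph{On the non-vanishing of cotangent homology}, Comment. Math. Helv. 62 (1987), 169--184.

\bibitem{BN} N. Berkovits and N. Nekrasov, \emph{The character of pure spinors}, Lett. Math. Phys. 74 (2005), 75--109.

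\bibitem{BO} P. Berthelot and A. Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem{BCS} C. Bizdadea, E. M. Cioroianu and S. O. Saliu, \emph{Irreducible Hamiltonian BRST symmetry for reducible first-class systems}, Internat. J. Modern Phys. A 16 (2001).

\bibitem{HLS} A. Hancharuk, C. Laurent-Gengoux and T. Strobl, \emph{Koszul--Tate resolutions and decorated trees}, preprint, 2024.

\bibitem{HT} M. Henneaux and C. Teitelboim, \emph{Quantization of gauge systems}, Princeton University Press, 1992.

\bibitem{Hi} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. 79 (1964), 109--326.

\bibitem{IMP} N. Ilten, F. Meazzini and A. Petracci, \emph{Higher cotangent cohomology for Stanley--Reisner rings}, arXiv:2606.16829.

\bibitem{Jo} J.-P. Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, Lecture Notes in Math. 341, Springer, 1973, 293--316.

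\bibitem{KT} D. M. Kan and W. P. Thurston, \emph{Every connected space has the homology of a $K(\pi,1)$}, Topology 15 (1976), 253--258.

\bibitem{Ko} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.

\bibitem{KLS} A. Kotov, C. Laurent-Gengoux and V. Salnikov, \emph{Normal forms of $\Z$-graded $Q$-manifolds}, J. Geom. Phys. 191 (2023).

\bibitem{KL} A. Kuznetsov and V. A. Lunts, \emph{Categorical resolutions of irrational singularities}, Int. Math. Res. Not. (2015), 4536--4625.

\bibitem{Ma} B. Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, 1966.

\bibitem{Ta} J. Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. 1 (1957), 14--27.

\bibitem{We} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge University Press, 2003.

\bibitem{Wl} J. W{\l}odarczyk, \emph{Functorial resolution by torus actions}, preprint, 2022.

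\end{thebibliography}

\end{document}
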